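\documentclass[onecolumn,twoside]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ex}{\mathrm{ex}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Forbidden patterns and the optimality of BCH codes among binary affine-invariant codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether a binary affine-invariant code can be better than an extended BCH code. We prove that, among the affine-invariant codes of length $N=2^m$ and minimum distance greater than $2^{m-\ell}$, the extended BCH code of designed distance $2^{m-\ell}+1$ has the largest dimension. This holds for every $m$ and every $\ell$ between an absolute constant and a bound of size $m^{1-o(1)}$. When $m$ is prime, the upper restriction on $\ell$ is not needed. The proof finds a set of binary digits that no exponent of the code may contain, shows that this set is far from periodic, and then shows that arithmetic progressions are the least costly sets of this kind. We give two applications. The largest minimum distance of an affine-invariant code of fixed rate has order exactly $N/\log N$, and for all small dyadic relative distances we find the asymptotic value of the largest dimension.
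\end{abstract}

\section{Introduction}

The extended primitive BCH codes and the Reed--Muller codes are the best known codes that are invariant under the maps $x\mapsto ax+b$ of a finite field. In 1967, Kasami, Lin and Peterson \cite{KLP} described all codes with this property, which are called affine-invariant. The class is large. It contains the lifted codes of \cite{GKS}, it is a standard setting for local testing \cite{BS}, and its members of fixed rate achieve capacity on erasure channels \cite{KKMPSU}. Dimension formulas for further families in it have appeared recently \cite{ZZWY}.

The asymptotic behaviour of BCH codes is well understood. Mann \cite{Mann} computed their dimension when the designed distance is a power of the field size. Lin and Weldon \cite{LW} proved that they are asymptotically bad, and Berlekamp \cite{Ber} showed that those of length $N$ and rate $R$ have distance about $2N\ln(1/R)/\log_2N$. For the whole class, the closest earlier result is that of Kasami \cite{Kas}: if the relative distance is fixed, then the rate of an affine-invariant code tends to zero.

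Kasami's theorem does not say how good an affine-invariant code can be and, in particular, whether it can be better than a BCH code. For cyclic codes in general one expects a positive answer to the last question. Berlekamp and Justesen \cite{BJ}, assuming a form of Artin's conjecture, constructed binary cyclic codes of fixed rate and relative distance of order $1/\sqrt{\log N}$.

The goal of this paper is to show that affine invariance excludes any such improvement. Let $N=2^m$. We prove that a binary affine-invariant code of length $N$ and minimum distance greater than $2^{m-\ell}$ has dimension at most that of the extended BCH code of designed distance $2^{m-\ell}+1$. The inequality has no error term. It holds for $\ell_0\leq\ell\leq\psi(m)$, where $\ell_0$ is an absolute constant and $\psi(m)=m^{1-o(1)}$ is explicit, and for all $\ell_0\leq \ell<m$ if $m$ is prime. For large $m$, this range contains the values of $\ell$ that correspond to a fixed rate, and those that correspond to a small fixed relative distance. We know of no earlier result that identifies the optimal codes in these ranges.

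Our starting point is classical. A code of large distance cannot contain a Reed--Muller code of large order, so it misses an exponent with few binary digits. This alone does not give the result, because a periodic set of digits can be avoided at a smaller cost than the one paid by a BCH code. We rule out such sets by testing the code against a carefully chosen word of low weight. We then use Kneser's theorem, and a correlation argument of Boppana and Spencer \cite{BoSp}, to compare the remaining sets with an interval.

Section II fixes the notation. In Section III we find the forbidden sets of digits and study how they meet their translates. Section IV estimates the number of exponents that avoid them. The optimality theorems are proved in Section V, and Section VI applies them to codes of fixed rate and of fixed relative distance.

\section{Notation and preliminaries}

Throughout, $m\geq2$, $N=2^m$, $F=\F_{2^m}$, and $\Tr$ is the trace from $F$ to $\F_2$. A word is a function $f:F\to\F_2$, and a code is an $\F_2$-space of words. We write $d(C)$ for the minimum distance of a code $C$ and $R(C)=\dim C/N$ for its rate. A code is \emph{affine-invariant} if, together with $f(x)$, it contains $f(ax+b)$ for all $a\in F^*$ and $b\in F$.

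For $i\in\Z_m$ we set $x_i=x^{2^i}$, so that $x_i^2=x_{i+1}$ as functions on $F$. For $X\subseteq\Z_m$ we set $x^X=\prod_{i\in X}x_i$. These are the monomials $1,x,\dots,x^{N-1}$, indexed by the binary digits of the exponent. Hence every word has a unique expression $f=\sum_Xf_Xx^X$ with $f_X\in F$. The \emph{spectrum} of a code $C$ is
\[\Delta(C)=\{X\subseteq\Z_m : f_X\neq0\text{ for some }f\in C\}.\]

\begin{theorem}[Kasami, Lin and Peterson \cite{KLP}; see also \cite{BS}]\label{klp}
The map $C\mapsto\Delta(C)$ is a bijection from the affine-invariant codes onto the families of subsets of $\Z_m$ that are closed under translations and under taking subsets. The code $C$ consists of all words $f$ such that $f_X=0$ for every $X\notin\Delta(C)$, and $\dim C=|\Delta(C)|$.
\end{theorem}

For $1\leq\ell<m$, let $\Delta_\ell$ be the family of subsets of $\Z_m$ that contain no $\ell$ cyclically consecutive elements, and let $B(m,\ell)$ be the code with this spectrum. It is the extended primitive narrow-sense BCH code of designed distance $2^{m-\ell}+1$. Its words are polynomials of degree less than $N-2^{m-\ell}$, so
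\[d(B(m,\ell))>2^{m-\ell}.\]
We denote its rate by $\beta(m,\ell)$.

We denote by $\mathbf X$ a uniformly random subset of $\Z_m$; thus $R(C)=\Pr(\mathbf X\in\Delta(C))$. An event is \emph{decreasing} if it is preserved when elements are removed from $\mathbf X$. We shall use the following three results.
\begin{enumerate}
\item \emph{Harris' inequality} \cite{Har}. For a product measure, decreasing events $E,E'$ satisfy $\Pr(E\cap E')\geq\Pr(E)\Pr(E')$.
\item \emph{Kneser's theorem} \cite[Chapter 4]{Nat}. Let $\emptyset\neq D\subseteq\Z_m$, let $kD=D+\dots+D$ with $k$ summands, and let $K$ be the stabilizer of $kD$. Then $|kD|\geq k(|D+K|-|K|)+|K|$.
\item \emph{The Cauchy--Davenport theorem} \cite[Chapter 2]{Nat}. If $m$ is prime and $I,J\subseteq\Z_m$ are nonempty, then $|I+J|\geq\min\{m,|I|+|J|-1\}$.
\end{enumerate}

Finally, we define
\[\psi(m)=m\prod_{r\mid m,\ r\text{ prime}}\frac{\lfloor r/2\rfloor}{r}.\]
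Then $\psi(m)\leq m/2$, and $\psi(m)=\lfloor m/2\rfloor$ if $m$ is prime. If $m$ has $\omega$ distinct prime divisors, then $\psi(m)\geq m/3^\omega$, so $\psi(m)=m^{1-o(1)}$. Since $\lfloor r/2\rfloor\geq\sqrt r$ for $r\geq7$, we also have $\psi(m)\geq\sqrt m/3$.

\section{Forbidden patterns}

In this section we show that a code of large distance avoids a small set of digits that is far from periodic, and we describe how such a set meets its translates.

\subsection{The forbidden patterns of a code}

\begin{definition}
A set $P\subseteq\Z_m$ is a \emph{forbidden pattern} of an affine-invariant code $C$ if $P\notin\Delta(C)$. We denote by $\pi(P)$ the probability that $\mathbf X$ contains no translate of $P$, and by $\pi(P,P')$ the probability that it contains no translate of $P$ and no translate of $P'$.
\end{definition}

By Theorem~\ref{klp}, if $P$ and $P'$ are forbidden patterns of $C$, then
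\begin{equation}\label{rate}
R(C)\leq\pi(P,P')\leq\pi(P).
\end{equation}
Note that $\beta(m,\ell)=\pi(\{0,\dots,\ell-1\})$. The next example shows why an arbitrary forbidden pattern is not enough for our purpose.

\begin{example}\rm
Set $m=6$ and $P=\{0,3\}$. The largest code with forbidden pattern $P$ has dimension $27$, while $B(6,2)$ has dimension $18$. However, the former contains every word that depends only on $x_0+x_3\in\F_8$. In particular, it has words of weight $8$.
\end{example}

\begin{definition}
For a prime $r\mid m$, let $H_r$ be the subgroup of $\Z_m$ of order $r$. The \emph{$r$-excess} of $P\subseteq\Z_m$ is
\[\ex_r(P)=\sum_{c\in\Z_m/H_r}\max\{0,\ |P\cap c|-\lfloor r/2\rfloor\},\]
and its \emph{excess} $\ex(P)$ is the maximum of these numbers. We say that $P$ is \emph{balanced} if $\ex(P)\leq2\sqrt{|P|}$.
\end{definition}

\begin{lemma}\label{subspace}
There is an $\F_2$-subspace $U\subseteq F$ of dimension $\psi(m)$ with the following property: for each prime $r\mid m$, the space $U$ lies in the $\F_{2^{m/r}}$-span of $\lfloor r/2\rfloor$ elements of $F$.
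\end{lemma}

\begin{proof}
Write $m=\prod_r r^{a_r}$ and let $E_r$ and $E_r'$ be the subfields of $F$ of degrees $r^{a_r}$ and $r^{a_r-1}$. Multiplication gives an isomorphism $\bigotimes_rE_r\to F$. Choose an $E'_r$-subspace $U_r\subseteq E_r$ of dimension $\lfloor r/2\rfloor$, and let $U$ be the image of $\bigotimes_rU_r$. Then $\dim_{\F_2}U=\psi(m)$. The field $\F_{2^{m/r}}$ contains $E_r'$ and every $E_{r'}$ with $r'\neq r$. So $U$ lies in the $\F_{2^{m/r}}$-span of an $E_r'$-basis of $U_r$.
\end{proof}

\begin{proposition}\label{pattern}
Let $2\leq\ell\leq\psi(m)$, let $r_0$ be a prime divisor of $m$, and let $C$ be an affine-invariant code with $d(C)>2^{m-\ell}$. Then $C$ has a forbidden pattern $P$ such that:
\begin{enumerate}
\item $|P|\leq\ell$ and $\ex(P)\leq\ell-|P|+1$.
\item If $|P|=\ell$, then $P$ is not contained in a coset of $r_0\Z_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
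Let $U$ be as in Lemma~\ref{subspace}. Take $0\neq a_1\in U$ and $\theta\in\F_{2^{r_0}}\setminus\F_2$, and set $a_\ell=\theta a_1$. Since $\dim U\geq\ell$, we may choose $a_2,\dots,a_{\ell-1}\in U$ so that $a_1,\dots,a_\ell$ are linearly independent over $\F_2$. The word
\begin{equation}\label{word}
f=\prod_{k=1}^\ell\bigl(1+\Tr(a_kx)\bigr)=\prod_{k=1}^\ell\Bigl(1+\sum_{i\in\Z_m}a_k^{2^i}x_i\Bigr)
\end{equation}
has weight $2^{m-\ell}$, so $f\notin C$. By Theorem~\ref{klp}, there is a forbidden pattern $P$ with $f_P\neq0$.

\textit{1.} We call a replacement of $x_i^2$ by $x_{i+1}$ in a monomial a \emph{carry}. Each carry lowers the total degree in the $x_i$ by one, and repeated carries turn any monomial into some $x^X$. Hence $|P|\leq\ell$.

Fix a prime $r\mid m$ and set $\rho=\lfloor r/2\rfloor$ and $L=\F_{2^{m/r}}$. Define the $r$-excess of a monomial as for a set, counting each index with its multiplicity. A carry raises the $r$-excess by at most one. So it does not increase the sum of the degree and the $r$-excess.

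Let $b_1,\dots,b_\rho$ be elements whose $L$-span contains $U$. For $c\in\Z_{m/r}$ and $1\leq t\leq\rho$ we set
\[y_{c,t}=\Tr_{F/L}(b_tx)^{2^c}=\sum_{i\equiv c\ (\mathrm{mod}\ m/r)}b_t^{2^i}x_i .\]
Then $y_{c,t}^2=y_{c+1,t}$, and $y_{c,t}$ involves only the variables indexed by one coset of $H_r$. If $a=\sum_t\lambda_tb_t$ with $\lambda_t\in L$, then $\Tr(ax)=\sum_{c,t}\lambda_t^{2^c}y_{c,t}$. Therefore the product of the first $\ell-1$ factors in (\ref{word}) is a linear combination of products of at most $\ell-1$ functions $y_{c,t}$, and we may take the pairs $(c,t)$ in each product to be distinct. Such a product has at most $\rho$ factors for each $c$. So it expands into monomials of degree at most $\ell-1$ and $r$-excess $0$.

After multiplying by the last factor, we get monomials of degree at most $\ell$ and $r$-excess at most $1$. We now perform all carries. By the uniqueness of the expression of $f$, the monomial $x^P$ is among those obtained, so $|P|+\ex_r(P)\leq\ell+1$. This holds for every $r$.

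\textit{2.} If $|P|=\ell$, then only the terms of (\ref{word}) that need no carry contribute to $f_P$. So $f_P$ is the permanent of the matrix $(a_k^{2^i})_{1\leq k\leq\ell,\ i\in P}$, which equals its determinant in characteristic $2$. If $P$ lies in a coset of $r_0\Z_m$, then $\theta^{2^i}$ is the same for all $i\in P$. The first and last rows are then proportional, and $f_P=0$, a contradiction.
\end{proof}

\subsection{A balanced pattern and its translates}

In this subsection $P$ is a balanced subset of $\Z_m$ and $w=|P|$. The statement that $w$ is large means that it exceeds a suitable absolute constant. We set
\[u(g)=|P\setminus(P+g)|=w-|P\cap(P+g)|,\qquad D_v=\{g\in\Z_m : u(g)\leq v\}.\]
Clearly $u(0)=0$, $u(-g)=u(g)$ and $u(g+g')\leq u(g)+u(g')$.

\begin{lemma}\label{order}
Let $P$ be as above, with $w$ large.
\begin{enumerate}
\item If $H\neq0$ is a subgroup of $\Z_m$, then each coset of $H$ contains at most $|H|/2+2\sqrt w$ elements of $P$, and
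\[\sum_{h\in H}|P\cap(P+h)|\leq|H|\left(\frac w2+2\sqrt w\right).\]
\item If $g\neq0$, then $\ord(g)\,u(g)\geq w$. In particular, the $m$ translates of $P$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{1.} The group $H$ contains some $H_r$. After deleting $\ex_r(P)$ suitable elements, $P$ occupies at most half of each coset of $H_r$, and hence of each coset of $H$. So the numbers $n_c=|P\cap c|$, for $c\in\Z_m/H$, satisfy $n_c\leq|H|/2+z_c$ with $z_c\geq0$ and $\sum_cz_c\leq2\sqrt w$. The sum in the statement equals $\sum_cn_c^2$, which is at most $\sum_cn_c|H|/2+\sum_c|H|z_c$.

\textit{2.} Set $n=\ord(g)$. By part 1, the average of $u$ over $\langle g\rangle$ is at least $w/2-2\sqrt w\geq w/4$. Since $u(ig)\leq\min\{i,n-i\}\,u(g)$ for $0\leq i<n$, this average is at most $n\,u(g)/4$.
\end{proof}

The next lemma says that $P$ has no more approximate periods than an interval has.

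\begin{lemma}\label{count}
Let $P$ be as above, with $w$ large. For every integer $v$ with $1\leq v\leq w^{1/3}$ we have $|D_v|\leq2v+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{order}, every nonzero element of $D_{2v}$ has order at least $w/(2v)\geq2v+2$. In particular, the symmetric set $D=D_v$ has no element of order $2$, so $|D|$ is odd. Suppose that $|D|\geq2v+3$, and let $H$ be the subgroup generated by $D$. We claim that
\begin{equation}\label{growth}
|kD|\geq\min\{|H|,\ k(2v+2)+1\}\qquad\text{for all }k\geq1.
\end{equation}

Let $K$ be the stabilizer of $kD$. As $0\in kD$, we have $K\subseteq kD\subseteq H$, so the claim is clear if $K=H$. Assume that $K\neq H$. If the elements of $D$ are distinct modulo $K$, then $|D+K|-|K|\geq|D|-1\geq2v+2$. Otherwise $K$ contains a nonzero element of $D_{2v}$. Since $D$ meets at least two cosets of $K$, we get $|D+K|-|K|\geq|K|\geq2v+2$. In both cases Kneser's theorem gives (\ref{growth}).

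List the elements of $H$ as $h_0,h_1,\dots$ in nondecreasing order of $u$. Since $kD\subseteq D_{kv}$, inequality (\ref{growth}) gives $u(h_i)\leq v\lceil i/(2v+2)\rceil$. Set $t=\min\{|H|,2w\}$. Then
\[\sum_{h\in H}|P\cap(P+h)|\geq\sum_{i<t}\left(w-v-\frac{iv}{2v+2}\right)\geq t\left(\frac w2+\frac{w}{2v+2}-v\right).\]
On the other hand, this sum is at most $w^2$, and it also satisfies the bound in Lemma~\ref{order}. So it is at most $t(w/2+2\sqrt w)$. Hence $w/(2v+2)\leq v+2\sqrt w$, which is false for $v\leq w^{1/3}$ and $w$ large.
\end{proof}

\begin{proposition}\label{types}
Let $P$ be as above, with $w$ large. Then one of the following holds.
\begin{enumerate}
\item[(a)] $P$ is an arithmetic progression.
\item[(b)] $P$ is a translate of $\{0,2e,3e,\dots,we\}$, where $\ord(e)\geq3w/2$.
\item[(c)] $D_1=\{0\}$ and $|D_2|\leq3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0\neq e\in D_2$. By Lemma~\ref{order}, $\ord(e)\geq w/2$ and every coset of $\langle e\rangle$ has at least three elements outside $P$. So $P$ is a disjoint union of maximal progressions of difference $e$, which we call \emph{chains}, and there are exactly $u(e)$ of them. If $D_1\neq\{0\}$, we obtain (a).

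Suppose that neither (a) nor (c) holds. By Lemma~\ref{count}, $D_2=\{0,\pm e,\pm g\}$ has five elements, and $u(e)=u(g)=2$. We claim that $g=\pm2e$ or $e=\pm2g$. Assume the contrary. The elements $e$, $g$ and $e\pm g$ have order at least $w/4$, so
\[0,\quad\pm e,\quad\pm g,\quad\pm(e+g),\quad\pm(e-g)\]
are nine distinct elements of $D_4$. By Lemma~\ref{count} they exhaust $D_4$. Hence $2e$ is one of them, and the only possibility is $g=\pm3e$. In the same way $e=\pm3g$. Then $8e=0$ or $10e=0$, a contradiction.

So we may assume that $u(e)=u(2e)=2$. Then $P$ consists of two chains of difference $e$. An element $z\in P$ satisfies $z-2e\notin P$ exactly when it is the second element of a chain, or the first element of a chain that is preceded by a gap of length at least two. At least one chain has a second element. At least one of the two gaps has length two or more, because a coset misses at least three elements. As $u(2e)=2$, one chain has length one and one gap has length one. For the same reason as before, this gap lies between the two different chains. Replacing $e$ by $-e$ if necessary, we see that $P$ has the form in (b). Finally, Lemma~\ref{order} gives $\ord(e)\geq2w-4\sqrt w\geq3w/2$.
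\end{proof}

\section{Counting the sets that avoid a pattern}

The first inequality of the next lemma is the argument used by Boppana and Spencer \cite{BoSp} to prove Janson's inequality. We include the proof because we need it before its last simplification.

\begin{lemma}\label{janson}
Let $S_1,\dots,S_M$ be distinct subsets of $\Z_m$ of size $w\geq1$. Let $A_i$ be the event $S_i\subseteq\mathbf X$, and let $B_i$ be the event that $A_t$ fails for all $t<i$ with $S_t\cap S_i\neq\emptyset$. Set $\sigma=\sum_i\Pr(B_i\mid A_i)$. Then
\[\Pr(\text{no }A_i\text{ occurs})\leq\exp(-2^{-w}\sigma)\qquad\text{and}\qquad
\sigma\geq M\prod_{(i,t)}\bigl(1-2^{-|S_t\setminus S_i|}\bigr)^{1/(2M)},\]
where the product runs over the ordered pairs with $i\neq t$ and $S_t\cap S_i\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $G_i$ be the event that $A_t$ fails for all $t<i$ with $S_t\cap S_i=\emptyset$. It is independent of $A_i$. Conditionally on $A_i$, the events $B_i$ and $G_i$ are decreasing events of a product measure. By Harris' inequality,
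\[\Pr(A_i\mid B_i\cap G_i)\geq\Pr(A_i\cap B_i\mid G_i)=\Pr(A_i)\Pr(B_i\mid A_i\cap G_i)\geq2^{-w}\Pr(B_i\mid A_i).\]
The probability that no $A_i$ occurs is $\prod_i(1-\Pr(A_i\mid B_i\cap G_i))$, and the first inequality follows.

Harris' inequality also gives $\Pr(B_i\mid A_i)\geq\prod_t(1-2^{-|S_t\setminus S_i|})$, where $t$ runs over the indices $t<i$ with $S_t\cap S_i\neq\emptyset$. The second inequality now follows from the inequality of the arithmetic and geometric means, since $|S_t\setminus S_i|=|S_i\setminus S_t|$.
\end{proof}

We begin with the pattern of the BCH code.

\begin{lemma}\label{bch}
If $1\leq \ell\leq m/2$, then $\beta(m,\ell)\leq\exp(-(m-\ell)2^{-\ell-1})$. If, in addition, $\ell$ is large, then $\beta(m,\ell)\geq\exp(-0.501\,m2^{-\ell})$.
\end{lemma}

\begin{proof}
Set $S_i=\{i,\dots,i+\ell-1\}$ and let $A_i$ be the event $S_i\subseteq\mathbf X$. For the upper bound we apply Lemma~\ref{janson} to $S_0,\dots,S_{m-\ell}$. Every earlier set that meets $S_i$ contains $i-1$, so $\Pr(B_i\mid A_i)\geq1/2$.

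For the lower bound, let $1\leq i\leq m-1$ and let $E$ be the event that $A_0,\dots,A_{i-1}$ fail. Let $E'$ be the event that $A_t$ fails for those $t<i$ such that $S_t$ is disjoint from $\{i-1,\dots,i+\ell-1\}$. At most $2\ell$ values of $t$ have been dropped, so $\Pr(E)\geq(1-2^{-\ell})^{2\ell}\Pr(E')$ by Harris' inequality. The event $A_i\cap E$ implies $i-1\notin\mathbf X$, so $\Pr(A_i\cap E)\leq2^{-\ell-1}\Pr(E')$. Therefore
\[\beta(m,\ell)\geq(1-2^{-\ell})\Bigl(1-2^{-\ell-1}(1-2^{-\ell})^{-2\ell}\Bigr)^{m-1}.\]
Since $m\geq2\ell$, the right-hand side is $\exp(-(1/2+o(1))m2^{-\ell})$ as $\ell\to\infty$, uniformly in $m$.
\end{proof}

Now we consider balanced patterns. The point of the next result is that the constants in parts 2 and 3, and twice the constant in part 1, are all greater than $0.501$.

\begin{proposition}\label{estimates}
Let $P$ and $P'$ be balanced subsets of $\Z_m$ of size $w$, with $w$ large.
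\begin{enumerate}
\item $\pi(P)\leq\exp(-0.288\,m2^{-w})$.
\item If $P$ is not an arithmetic progression, then $\pi(P)\leq\exp(-0.505\,m2^{-w})$.
\item If $|P'\cap(P+g)|\leq(w+1)/2$ for all $g\in\Z_m$, then $\pi(P,P')\leq\exp(-0.577\,m2^{-w})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $o(1)$ tends to zero as $w\to\infty$, uniformly in $m$, $P$ and $P'$. We set $V=\lfloor w^{1/3}\rfloor$ and
\[\Gamma(P)=\prod_{0\neq g\in P-P}\bigl(1-2^{-u(g)}\bigr)^{1/2}.\]
Lemma~\ref{janson}, applied to the $m$ translates of $P$, gives $\pi(P)\leq\exp(-\Gamma(P)\,m2^{-w})$.

\textit{1.} The elements $g$ with $u(g)>V$ contribute to $\Gamma(P)$ a factor of at least $(1-2^{-V})^{w^2/2}=1-o(1)$. List the other nonzero elements in nondecreasing order of $u$. By Lemmas~\ref{order} and~\ref{count}, those in positions $2k-1$ and $2k$ satisfy $u\geq k$. Hence
\begin{equation}\label{gamma}
\Gamma(P)\geq\gamma-o(1),\qquad\text{where }\gamma=\prod_{k\geq1}(1-2^{-k})=0.28878\ldots
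\end{equation}

\textit{2.} We use Proposition~\ref{types}. In case (c), the first two elements of the list satisfy $u\geq2$ and the next two satisfy $u\geq3$. So
\[\Gamma(P)\geq\frac34\cdot\frac78\prod_{k\geq3}(1-2^{-k})-o(1)=\frac74\gamma-o(1),\]
and $7\gamma/4=0.5053\ldots$

In case (b) we may assume that $P=\{0,2e,\dots,we\}$, with $n=\ord(e)\geq3w/2$. We apply Lemma~\ref{janson} to the translates $P+s_0+ie$, where $s_0$ runs over representatives of the cosets of $\langle e\rangle$ and $0\leq i\leq n-V-3$. We order them coset by coset, and by increasing $i$ within each coset. Their number is $(1-o(1))m$.

Let $S=P+s$ be one of them. An earlier translate that meets $S$ has the form $S-ke$ with $1\leq k\leq n-V-3$. The points $s+e$, $s-e$ and $s-2e$ are distinct and lie outside $S$. If $k\leq w-1$, then $S-ke$ contains $s+e$, and it also contains $s-e$ or $s-2e$. So, given $S\subseteq\mathbf X$, the probability that none of these translates lies in $\mathbf X$ is at least $1/2+1/8$.

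If $k\geq w$, then $S-ke=S+k'e$ with $V+3\leq k'\leq n-w$. This set contains the $V$ points $s+(k'+w-t)e$, $1\leq t\leq V$, and they lie outside $S$. At most $w^2$ translates meet $S$. Hence each term of $\sigma$ is at least $5/8-w^22^{-V}$, and $\sigma\geq(5/8-o(1))m$.

\textit{3.} We apply Lemma~\ref{janson} to the $2m$ translates of $P$ and $P'$, which are distinct. Each of them meets at most $w^2$ translates of the other pattern, and each of the latter has at least $(w-1)/2$ elements outside it. By (\ref{gamma}),
\[\sigma\geq2m\sqrt{\Gamma(P)\Gamma(P')}\,\bigl(1-2^{-(w-1)/2}\bigr)^{w^2/2}\geq(2\gamma-o(1))m,\]
and $2\gamma=0.5775\ldots$
\end{proof}

\section{Optimality of BCH codes}

We are ready to prove the main result. For a unit $e$ of $\Z_m$ we write $e\Delta_\ell=\{eX : X\in\Delta_\ell\}$.

\begin{theorem}\label{main}
There is an absolute constant $\ell_0$ with the following property. Let $\ell_0\leq\ell\leq\psi(m)$ and let $C$ be a binary affine-invariant code of length $2^m$ with $d(C)>2^{m-\ell}$. Then
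\[\dim C\leq\dim B(m,\ell).\]
More precisely, either $\Delta(C)\subseteq e\Delta_\ell$ for some unit $e$ of $\Z_m$, or
\begin{equation}\label{gap}
R(C)\leq\exp(-0.505\,m2^{-\ell})<\beta(m,\ell).
\end{equation}
\end{theorem}

\begin{proof}
The second inequality in (\ref{gap}) follows from Lemma~\ref{bch}. Since $|e\Delta_\ell|=|\Delta_\ell|$, it is enough to prove the stated alternative. We may assume that $C\neq0$, so that its forbidden patterns are nonempty. Let $P$ be a pattern given by Proposition~\ref{pattern}, for any choice of $r_0$, and set $w=|P|$. We use (\ref{rate}) in each of the following cases.

\textit{Case 1: $w<\ell-\sqrt\ell$.} A translate of $P$ meets $P+s$ for at most $w^2$ values of $s$. So there are at least $m/w^2$ pairwise disjoint translates, and
\[\pi(P)\leq(1-2^{-w})^{m/w^2}\leq\exp\bigl(-2^{\sqrt\ell}\ell^{-2}\,m2^{-\ell}\bigr).\]
This gives (\ref{gap}) when $\ell$ is large.

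In the remaining cases $w\geq\ell-\sqrt\ell$. Then $\ex(P)\leq\sqrt\ell+1\leq2\sqrt w$, so $P$ is balanced and $w$ is large.

\textit{Case 2: $\ell-\sqrt\ell\leq w\leq\ell-1$.} Part 1 of Proposition~\ref{estimates} gives $\pi(P)\leq\exp(-0.576\,m2^{-\ell})$, and (\ref{gap}) holds.

\textit{Case 3: $w=\ell$ and $P$ is not an arithmetic progression.} Then (\ref{gap}) follows from part 2 of Proposition~\ref{estimates}.

\textit{Case 4: $w=\ell$ and $P$ is an arithmetic progression whose difference $e$ is a unit.} No member of $\Delta(C)$ contains a translate of $P$, so $\Delta(C)\subseteq e\Delta_\ell$.

\textit{Case 5: $w=\ell$ and $P$ is an arithmetic progression whose difference $e$ is not a unit.} Choose a prime $r_0$ that divides $e$ and $m$. Then $P$ lies in a coset of $r_0\Z_m$. We apply Proposition~\ref{pattern} again, now with this $r_0$, and obtain a forbidden pattern $P'$. If $P'$ falls under one of Cases 1--4, we have finished.

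Otherwise $P'$ is a balanced arithmetic progression of length $\ell$ that is not contained in a coset of $r_0\Z_m$. Two consecutive terms of $P'$ then lie in different cosets. So $|P'\cap(P+g)|\leq(\ell+1)/2$ for all $g$, and part 3 of Proposition~\ref{estimates} gives (\ref{gap}).
\end{proof}

\begin{remark}\rm
The proof uses the hypothesis on $d(C)$ only to know that $C$ does not contain the indicator function of a subspace of codimension $\ell$. Hence, for $\ell$ in the same range, every affine-invariant code of dimension greater than $\dim B(m,\ell)$ contains such a word. We have made no attempt to optimize $\ell_0$.
\end{remark}

When $m$ is prime, the large values of $\ell$ can be treated by a direct count, which needs no constant. We write $j=m-\ell$.

\begin{theorem}\label{prime}
Let $m$ be prime and $1\leq j\leq(m+1)/2$. If $C$ is a binary affine-invariant code of length $2^m$ with $d(C)>2^j$, then
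\[\dim C\leq2^m-1-m2^{j-1}=\dim B(m,m-j).\]
\end{theorem}

\begin{proof}
The indicator function of a subspace of dimension $j$ is a product of $m-j$ affine functions, and it does not belong to $C$. So $C$ has a forbidden pattern of size at most $m-j$, which we enlarge to one of size exactly $m-j$. Let $Q$ be its complement, and let $T$ be the number of subsets of $\Z_m$ that are contained in some translate of $Q$. The complements of these subsets are not in $\Delta(C)$, so $\dim C\leq2^m-T$.

For $I\subseteq\Z_m$, let $n_k(I)$ be the number of tuples $(y_1,\dots,y_k)\in\Z_m^k$ such that $I\cap(Q-y_1)\cap\dots\cap(Q-y_k)\neq\emptyset$. We claim that
\[n_k(I)\geq(j-1)^k+|I|\bigl(j^k-(j-1)^k\bigr)\qquad\text{whenever }1\leq|I|\leq j.\]
This is clear for $k=0$. Assume it for $k$, and set $i=|I|$ and $I_y=I\cap(Q-y)$. Then $\sum_y|I_y|=ij$. By the Cauchy--Davenport theorem, $I_y\neq\emptyset$ for at least $i+j-1$ values of $y$. Hence
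\[n_{k+1}(I)=\sum_yn_k(I_y)\geq(i+j-1)(j-1)^k+ij\bigl(j^k-(j-1)^k\bigr)=(j-1)^{k+1}+i\bigl(j^{k+1}-(j-1)^{k+1}\bigr),\]
which proves the claim.

Let $t_k$ be the number of $k$-tuples whose entries lie in a common translate of $Q$. Then $t_0=1$, and for $k\geq1$,
\[t_k=\sum_yn_{k-1}(Q-y)\geq m\bigl(j^k-(j-1)^k\bigr).\]
The tuples whose set of entries is a given set $Y$ have exponential generating function $(\exp(z)-1)^{|Y|}$, which takes the value $1$ at $z=\ln2$. Therefore
\[T=\sum_{k\geq0}t_k\frac{(\ln2)^k}{k!}\geq1+m(2^j-2^{j-1})=1+m2^{j-1}.\]

Finally, for $B(m,m-j)$ the set $Q$ is an interval and the dimension is exactly $2^m-T$. A nonempty subset of an interval of length $j$ is contained in an interval of the same length that starts at one of its elements. So in this case $T\leq1+m2^{j-1}$, and equality holds.
\end{proof}

\begin{corollary}
If $m$ is prime and $\ell_0\leq\ell<m$, then $B(m,\ell)$ has the largest dimension among the binary affine-invariant codes of length $2^m$ and minimum distance greater than $2^{m-\ell}$.
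\end{corollary}

\begin{proof}
Use Theorem~\ref{main} if $\ell\leq\lfloor m/2\rfloor$, and Theorem~\ref{prime} otherwise.
\end{proof}

\section{Applications}

\subsection{The largest minimum distance at a fixed rate}

For $0<R<1$, let $d_R(m)$ be the largest minimum distance of a binary affine-invariant code of length $N=2^m$ and rate at least $R$.

\begin{theorem}\label{fixedrate}
For every $0<R<1$ we have $d_R(m)=\Theta(N/\log N)$. Moreover,
\[\limsup_{m\to\infty}\frac{m\,d_R(m)}{N}\leq4\ln\frac1R\qquad\text{and}\qquad\liminf_{m\to\infty}\frac{m\,d_R(m)}{N}\leq2\ln\frac1R.\]
\end{theorem}

\begin{proof}
Set $\lambda=\ln(1/R)$ and fix $\varepsilon>0$. For large $m$, let $\ell$ be the largest integer such that $m2^{-\ell-1}\geq(1+\varepsilon)\lambda$. Then $\ell=\log_2m+O(1)$, so $\ell_0\leq\ell\leq\psi(m)$, and Lemma~\ref{bch} gives $\beta(m,\ell)<R$. By Theorem~\ref{main}, $d_R(m)\leq2^{m-\ell}$. Thus
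\[\frac{m\,d_R(m)}{N}\leq m2^{-\ell}<4(1+\varepsilon)\lambda.\]
Along the lengths with $m=\lceil(1+\varepsilon)\lambda2^{t+1}\rceil$ we have $\ell=t$ for large $t$, and $m2^{-\ell}$ tends to $2(1+\varepsilon)\lambda$. Letting $\varepsilon\to0$, we obtain both inequalities.

For the lower bound, let $\ell$ be the least integer such that $m2^{-\ell}\leq\lambda$. For large $m$, Lemma~\ref{bch} gives $\beta(m,\ell)\geq R$. Hence $d_R(m)>2^{m-\ell}>\lambda N/(2m)$.
\end{proof}

\begin{remark}\rm
Berlekamp \cite{Ber} showed that the extended BCH codes of rate $R$ have distance at least $(2-o(1))N\ln(1/R)/m$. So the lower limit in Theorem~\ref{fixedrate} equals $2\ln(1/R)$. The factor $2$ between our two bounds comes from the fact that Theorem~\ref{main} compares the distance only with powers of $2$.
\end{remark}

\subsection{The largest dimension at a fixed relative distance}

Let $\mu_\ell$ be the positive root of $z^\ell=z^{\ell-1}+\dots+z+1$. The following is a sharp form of Kasami's theorem.

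\begin{corollary}
\begin{enumerate}
\item For fixed $\ell\geq\ell_0$, the largest dimension of a binary affine-invariant code of length $N=2^m$ and relative distance greater than $2^{-\ell}$ is $(1+o(1))\mu_\ell^m$ as $m\to\infty$.
\item There is an absolute constant $c>0$ such that, for every $0<\delta\leq1$ and all $m$ large enough in terms of $\delta$, a binary affine-invariant code of length $N=2^m$ and relative distance at least $\delta$ has dimension at most $N^{1-c\delta}$.
\end{enumerate}
\end{corollary}

\begin{proof}
\textit{1.} By Theorem~\ref{main}, the largest dimension is $|\Delta_\ell|$ for large $m$. The members of $\Delta_\ell$ correspond to the closed walks of length $m$ in the graph whose vertices $0,\dots,\ell-1$ record the length of the current run. Its adjacency matrix is primitive and has Perron eigenvalue $\mu_\ell$. So $|\Delta_\ell|=(1+o(1))\mu_\ell^m$ (compare \cite{Mann}).

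\textit{2.} Let $\ell$ be the least integer such that $\ell\geq\ell_0$ and $2^{-\ell}<\delta$. Then $2^{-\ell}\geq2^{-\ell_0}\delta$. For large $m$, Theorem~\ref{main} and Lemma~\ref{bch} bound the rate by $\exp(-m2^{-\ell-2})\leq N^{-c\delta}$, with $c=2^{-\ell_0-2}$.
\end{proof}

\section{Conclusion}

We proved that the extended BCH code of designed distance $2^{m-\ell}+1$ has the largest dimension among the binary affine-invariant codes of length $2^m$ and minimum distance greater than $2^{m-\ell}$. This holds for $\ell_0\leq\ell\leq\psi(m)$, and for all $\ell_0\leq\ell<m$ when $m$ is prime. As a consequence, the best distance in this class at any fixed rate has order $N/\log N$.

Exact optimality is not proved here for $\ell<\ell_0$ (outside the range of Theorem~\ref{prime}), for $\ell>\psi(m)$ when $m$ is composite, for other designed distances, or for nonbinary alphabets. Our arguments use the invariance under translations in an essential way, so they do not decide whether asymptotically good cyclic codes exist.

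\end{document}
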